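\documentclass[11pt,a4paper]{article}
\usepackage[margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bw}{\mathrm{bw}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\noindent{\Large\bfseries Branchwidth and separators of planar graphs}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We determine how large the branchwidth of a planar graph can be in terms of its size. A planar graph of branchwidth $k\geq 2$ has at least $k(k-1)$ edges, which is optimal for every $k$, and the largest branchwidth on $n$ vertices is $\sqrt{3n}+O(1)$. As a consequence, the constant in the planar separator theorem drops from $1.97$ to $\sqrt3$.

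\vspace{0.8cm}

\section{Introduction}

Planar graphs can be cut into substantially smaller pieces along short curves, and a great many algorithms rely on this. Finding out how short the curves can be is a problem of the same nature as those of systolic geometry: a length is bounded by the square root of an area, and the difficulty lies in the constant.

The best known statement of this type is the separator theorem of Lipton and Tarjan \cite{LT}. By deleting at most $\sqrt{8n}$ of the $n$ vertices of a planar graph, one can split the others into two sets, each of size at most $2n/3$, with no edges between them. Miller \cite{Miller} showed that in a triangulation the deleted vertices can be taken to form a cycle. The constant $\sqrt8$ was lowered to $\sqrt6$ by Djidjev \cite{Djidjev}, to $\sqrt{4.5}$ by Alon, Seymour and Thomas \cite{AST}, and in 1997 to $1.97\ldots$ by Djidjev and Venkatesan \cite{DV}, who obtain $2$ when the vertices carry weights. Spielman and Teng \cite{SpielmanTeng} reach $1.84$ by allowing sets of size $3n/4$. In the other direction, examples of Djidjev \cite{Djidjev} show that the constant is at least $1.555\ldots$

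Rather than cutting once, one can ask to cut a graph all the way down to its edges. The size of the cuts required is the branchwidth, introduced by Robertson and Seymour \cite{RS}. It appears in the exponent of the running time of many exact algorithms on planar graphs (see for instance \cite{DPBF}). Fomin and Thilikos \cite{FT} proved that a planar graph on $n$ vertices has branchwidth at most $\sqrt{4.5\,n}$. We know of no improvement since, and the optimal constant has remained unknown.

It turns out that the problem has an exact answer if one counts edges:

\begin{thm}\label{thm:main}
The branchwidth $\bw(G)$ of a planar graph $G$ with $m$ edges satisfies
$$
\bw(G)\,\big(\bw(G)-1\big)\leq m .
$$
For every $k\geq2$, equality holds for some planar graph of branchwidth $k$.
\end{thm}

The closest sharp results we are aware of concern the projective plane and the disk. They are discrete forms of Pu's systolic inequality, and go back to Lins \cite{Lins} (see Cossarini \cite{Cossarini}). There the topology, or the boundary, dictates which curves are to be long. On the sphere there is no such preferred family.

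To get around this we look for a theta graph, as do Balacheff, Despr\'e and Parlier \cite{BDP}. In order to compare the systole and the diameter of a hyperbolic surface, they move two points until a third distance path appears between them, and then use the fact that the three angles at each end of the resulting theta graph add up to $2\pi$. Here it is the graph that moves, and it too is stopped by the appearance of two points joined by three distance paths. We attach a combinatorial angle to each of the three lunes they bound, and the heart of the proof is that these angles add up to at least $2\pi$.

Theorem \ref{thm:main} gives the optimal constant in terms of vertices, as well as a new separator theorem. The next statement summarizes Corollaries \ref{cor:vertices} and \ref{cor:separator}.

\begin{cor}\label{cor:summary}
For $n\geq 4$, the largest branchwidth $b(n)$ of a planar graph on $n$ vertices satisfies
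$$
\sqrt{3n}-2<b(n)<\sqrt{3n}+\tfrac12 .
$$
Moreover, given nonnegative weights on the vertices of such a graph, one can delete fewer than $\sqrt{3n}+\frac12$ vertices and split the others into two sets, with no edges between them, each carrying at most $\frac23$ of the total weight.
\end{cor}

The constant $\sqrt3=1.732\ldots$ is thus optimal for branchwidth. We do not claim that it is optimal for separators.

The definitions and the four classical theorems we need are collected in Section \ref{sec:setup}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Section \ref{sec:final} contains its consequences and a few questions.

\section{A short setup}\label{sec:setup}

Graphs are finite and may have loops and multiple edges, and plane graphs are drawn on the sphere. A set of vertices is called connected if it induces a connected subgraph.

A {\it decomposition} of a finite set $S$ is a tree, with all degrees equal to $1$ or $3$, whose leaves are the elements of $S$. Each edge of the tree splits $S$ into two parts. The {\it branchwidth} of $G$ is the least $k$ for which $E(G)$ has a decomposition such that, for every split, at most $k$ vertices are incident with edges from both parts. (It is $0$ if there are fewer than two edges.) A graph of branchwidth at least $3$ has a $K_4$ minor, has a component of the same branchwidth, and keeps its branchwidth when loops and repeated edges are removed. See \cite{RS} for background.

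Let $\Gamma$ be a graph with vertex set $V$ and all degrees equal to $2$ or $4$. For $X\subset V$, let $\lambda(X)$ be half the number of edges between $X$ and $V\setminus X$. This is an integer, and
\begin{equation}\label{eq:sub}
\begin{aligned}
\lambda(X\cap Y)+\lambda(X\cup Y)&\leq\lambda(X)+\lambda(Y),\\
\lambda(X\setminus Y)+\lambda(Y\setminus X)&\leq\lambda(X)+\lambda(Y).
\end{aligned}
\end{equation}
The {\it width} of $\Gamma$ (half its carving-width) is the least $k$ for which $V$ has a decomposition with $\lambda\leq k$ on all parts.

The {\it medial graph} of a connected plane graph $G$ has a vertex on each edge of $G$, and an edge across each corner of each face. It is a connected $4$-regular plane graph, whose faces correspond to the vertices and faces of $G$. As in \cite{Cossarini}, one can think of it as a metric on the sphere: the length of a curve is the number of edges it crosses, and the area is the number of vertices.

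\begin{thm}[Seymour--Thomas \cite{ST}]\label{thm:medial}
Let $G$ be a connected plane graph with at least two edges and medial graph $\Gamma$. Then $\bw(G)$ is the width of $\Gamma$. If $\Gamma$ is $2$-connected, its width is attained by a decomposition in which both parts of every split are connected.
\end{thm}

For $k\geq3$, a {\it tangle of order $k$} in $\Gamma$ is a family of sets $X\subset V$ with $\lambda(X)<k$, which are called {\it small}, such that:
\begin{itemize}
\item[(T1)] if $\lambda(X)<k$, then $X$ or $V\setminus X$ is small;
\item[(T2)] three small sets, not necessarily distinct, never cover $V$;
\item[(T3)] single vertices are small.
\end{itemize}
We will constantly use the following consequence of (T1) and (T2):
\begin{equation}\label{eq:two}
\text{if $\lambda(Z)<k$ and $Z$ lies in the union of two small sets, then $Z$ is small.}
\end{equation}

\begin{thm}[Robertson--Seymour \cite{RS}, see also \cite{GGRW}]\label{thm:tangle}
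For $k\geq3$, a $4$-regular graph with at least two vertices has width at least $k$ if and only if it has a tangle of order $k$.
\end{thm}

We will deform $4$-regular plane graphs with three moves. The first erases a loop that bounds a face, together with its vertex, and joins up the two remaining edge ends. The second shrinks a two-sided face with two distinct vertices to a single vertex. The third, a {\it flip}, takes a triangular face with three distinct vertices and slides one side across the opposite vertex, as in the third Reidemeister move. These are the medial versions of degree one reductions, series-parallel reductions and $\Delta Y$ transformations. They preserve connectedness, and none increases the number of vertices.

\begin{thm}[Steinitz \cite{SR}, see also \cite{CE,FP}]\label{thm:steinitz}
Every connected $4$-regular plane graph can be reduced to a circle without vertices by a finite sequence of these moves.
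\end{thm}

\begin{thm}[Okamura--Seymour \cite{OS}]\label{thm:os}
Consider a connected graph drawn in a closed disk, and disjoint pairs of vertices on the boundary circle. Suppose that the paired vertices are exactly those of odd degree, and that the number of edges leaving any set $Y$ of vertices is at least the number of pairs that $Y$ separates. Then the pairs can be joined by edge-disjoint paths.
\end{thm}

Since every cut is a disjoint union of minimal cuts, the last hypothesis only has to be checked when $Y$ and its complement are connected. The paired vertices in $Y$ are then consecutive on the circle.

\section{An inequality for all planar graphs}\label{sec:main}

A natural strategy, used in \cite{AST}, is to choose an extremal curve and count what lies on one side of it. The graphs that realize equality in Theorem \ref{thm:main} include arrangements of great circles, and for these such a count only sees a hemisphere. Our strategy is to cut the whole sphere into three lunes and to count all of them at once.

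The inequality is trivial if $\bw(G)\leq2$, and if $\bw(G)=3$ it holds because $K_4$ has six edges. So fix $k\geq4$. By Theorems \ref{thm:medial} and \ref{thm:tangle}, we need to show that a connected $4$-regular plane graph with a tangle of order $k$ has at least $k(k-1)$ vertices.

\step{Moving until a theta graph appears}

We start by looking at how close three small sets can come to covering $V$.

\begin{lem}\label{lem:cover}
In a tangle of order $k$, let $T$ be a small set such that $V\setminus T$ is the union of three small sets. Then $\lambda(T)\geq3$, and $V\setminus T$ has a partition into three small sets $X_1,X_2,X_3$.

If $\lambda(T)=3$, then in any such partition $\lambda(X_i)=k-1$, there are exactly two edges between $X_i$ and $T$, and there are exactly $k-2$ edges between $X_i$ and $X_j$ for $i\neq j$.
\end{lem}

\begin{proof}
If $X$ and $Y$ are small, then so is $X\setminus Y$ or $Y\setminus X$, by \eqref{eq:sub} and \eqref{eq:two}. Applying this to each of the three pairs in turn produces a partition.

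Given any such partition, let $d_i$ be the number of edges between $X_i$ and $T$. By (T2), $X_i\cup T$ is not small, so \eqref{eq:two} gives
$$
k\leq\lambda(X_i\cup T)=\lambda(X_i)+\lambda(T)-d_i\leq k-1+\lambda(T)-d_i .
$$
As $d_1+d_2+d_3=2\lambda(T)$, summing yields $\lambda(T)\geq3$. If $\lambda(T)=3$, all these inequalities are equalities, so $\lambda(X_i)=k-1$ and $d_i=2$. Each $X_i$ then sends $2k-4$ edges to the other two, and the last claim follows.
\end{proof}

\begin{prop}\label{prop:theta}
Suppose that a connected $4$-regular plane graph has a tangle of order $k$. Then there is a connected $4$-regular plane graph $\Gamma$ with no more vertices, a tangle of order $k$ in $\Gamma$, and a partition of $V(\Gamma)$ into connected sets $H_1,H_2,H_3$, with exactly $k$ edges between any two, such that
\begin{equation}\label{eq:key}
\lambda(X\cup H_i)\geq k\quad\text{for every small set $X$ and every $i$.}
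\end{equation}
\end{prop}

\begin{proof}
Apply the moves given by Theorem \ref{thm:steinitz}. Up to loops, a move of the first or second kind merges two vertices $u,v$ with $\lambda(\{u,v\})\leq2$. This pair is small, so the small sets that do not separate $u$ from $v$ form a tangle of order $k$ in the new graph. On the other hand, a graph with at most three vertices has no tangle. So at some point a flip turns a graph $\Gamma$ with a tangle of order $k$ into a graph $\Gamma'$ without one.

Write $V=V(\Gamma)$, and let $T$ and $T'$ be the vertex sets of the triangle before and after the flip. All subsets of $T$ have $\lambda\leq3<k$, so $T$ is small by \eqref{eq:two}. For $X\subset V(\Gamma')$, define $X^*\subset V$ by
$$
X^*=\begin{cases} X\setminus T' & \text{if } |X\cap T'|\leq1,\\ (X\setminus T')\cup T& \text{if } |X\cap T'|\geq2.\end{cases}
$$
If $X$ separates one vertex of $T'$ from the other two, then at least two of its four edges are cut, and moving it to the other side does not increase $\lambda$. Sets that do not split the triangle have the same $\lambda$ in both graphs. Hence $\lambda(X^*)\leq\lambda(X)$. The operation commutes with complements, so the sets $X$ with $\lambda(X)<k$ and $X^*$ small satisfy (T1) and (T3) in $\Gamma'$. They must therefore violate (T2).

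This gives three small sets of $\Gamma$ that cover $V\setminus T$. Each contains $T$ or is disjoint from it, and by (T2) all are disjoint from it. By Lemma \ref{lem:cover}, $\lambda(T)=3$ and we obtain a partition $X_1,X_2,X_3$ of $V\setminus T$ as described there.

\smallskip
{\it The sets $X_i$ are connected.} If $X_1$, say, is not, then it has a component $Z$ that sends $d_0\leq1$ edges to $T$. Let it send $d_2$ edges to $X_2$ and $d_3$ to $X_3$, where we may assume $d_2\geq d_3$. As $d_0+d_2+d_3$ is even, $d_2\geq d_0+d_3$, so that $\lambda(X_2\cup Z)\leq\lambda(X_2)$. Also $\lambda(X_1)=\lambda(Z)+\lambda(X_1\setminus Z)$ and $\lambda(Z)>0$. Thus $Z$ is small, and $X_1\setminus Z$, $X_2\cup Z$, $X_3$ is a partition into small sets with $\lambda(X_1\setminus Z)<k-1$. This contradicts Lemma \ref{lem:cover}.

\smallskip
{\it Definition of the sets $H_i$.} Write $T=\{t_1,t_2,t_3\}$. Each $t_i$ has exactly two edges leaving $T$. Suppose that for some vertex both go to the same set, say from $t_1$ to $X_1$. There are two possibilities for the other four edges. Either, after renumbering, both edges from $t_i$ go to $X_i$ for all $i$, and then the sets $X_i\cup\{t_i\}$ are small and cover $V$. Or each of $t_2,t_3$ is joined to each of $X_2,X_3$, and then $X_1\cup\{t_1\}$, $X_2$, $X_3$, $\{t_2\}$, $\{t_3\}$ form a $K_5$ minor. Both are impossible.

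We can therefore number $T$ so that $X_i$ is joined to $t_i$ and $t_{i+1}$, with indices modulo $3$. The sets $H_i=X_i\cup\{t_i\}$ are connected, with $(k-2)+2=k$ edges between any two.

\smallskip
{\it Proof of \eqref{eq:key}.} Suppose that $X$ is small and that $Y=X\cup H_1$ has $\lambda(Y)<k$. Assume first that $Y$ is small. The vertex $t_2$ has two edges to $H_1$, so adding it to $Y$ does not increase $\lambda$. The vertex $t_3$ has two edges to $\{t_1,t_2\}$, so it can be added next. By \eqref{eq:two}, $Y\cup T$ is small, and together with $X_2$ and $X_3$ it covers $V$, which is absurd.

So $V\setminus Y$ is small. The small sets $X$, $X_1$ and $V\setminus Y$ cover $V\setminus\{t_1\}$, and by (T2) they miss $t_1$. Since $\lambda(\{t_1\})\leq2$, this contradicts Lemma \ref{lem:cover}.
\end{proof}

\step{The three lunes}

From now on $\Gamma$ is the graph given by Proposition \ref{prop:theta}. Since $H_i$ and its complement are connected, the edges leaving $H_i$ are dual to a simple cycle. The union of these three cycles has three complementary regions, any two of which are adjacent along $k$ edges. It is therefore a theta graph: there are two faces $p$ and $q$ of $\Gamma$, joined by three interior disjoint dual paths $\gamma_1,\gamma_2,\gamma_3$ of length $k$. We number them so that $\gamma_i$ does not border the region containing $H_i$.

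Subdivide $\Gamma$ at the $3k$ points where these paths cross it. We call the new vertices {\it terminals}, and write $\tau(X)$ for the number of terminals in $X$. A set $X$ of vertices of the subdivided graph is declared small if $\lambda(X)<k$ and $X\cap V$ is small in $\Gamma$. The value of $\lambda(X\cap V)$ in $\Gamma$ is at most $\lambda(X)$, so this is again a tangle of order $k$. All sets below are taken in the subdivided graph.

The {\it lune} $L_i$ consists of $H_i$ and the $2k$ terminals around it. It induces a connected graph in a closed disk, in which the terminals have degree one and lie on the boundary. Note that $\lambda(L_i)=k$. Every edge lies in exactly one lune, and every terminal in exactly two. So for $Y\subset L_i$, the number of edges of the lune that leave $Y$ is $2\lambda(Y)-\tau(Y)$, and for any set $X$
\begin{equation}\label{eq:sum}
\lambda(X)=\lambda(X\cap L_1)+\lambda(X\cap L_2)+\lambda(X\cap L_3)-\tau(X).
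\end{equation}

\begin{lem}\label{lem:lunes}
If $X$ is small, then $\lambda(X\cap L_i)\leq\lambda(X)$, and $X$ contains at most $\lambda(X)$ terminals of each $\gamma_i$. Moreover, every $Y\subset L_i$ with $\lambda(Y)<k$ is small.
\end{lem}

\begin{proof}
By \eqref{eq:key}, $\lambda(X\cup L_i)\geq k=\lambda(L_i)$, and the first claim follows from \eqref{eq:sub}. In particular $X\cap L_1$ is small, and applying the claim again gives $\lambda(X\cap L_1\cap L_2)\leq\lambda(X)$. The left side is the number of terminals of $\gamma_3$ in $X$, which proves the second claim. Finally, if the complement $X$ of $Y$ were small, we would have $0=\lambda(X\cup L_i)\geq k$.
\end{proof}

Let $Q=\{0,\ldots,k\}^3$, ordered coordinatewise, with maximum $\vee$, minimum $\wedge$ and unit vectors $e_1,e_2,e_3$. A set has {\it type} $x\in Q$ if, for each $i$, its terminals on $\gamma_i$ are exactly the first $x_i$ counted from $p$. Define
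$$
r(x)=\min\{\lambda(X)\mid X\text{ is small and has type $y$ for some $y\geq x$}\},
$$
and $r(x)=k$ if there is no such set. This is a variant of the rank function that Robertson and Seymour \cite{RS} associate with a tangle. By Lemma \ref{lem:lunes}, $r(x)\geq\max_i x_i$. We call $x$ {\it closed} if $r(x)<k$ and $r(x+e_i)>r(x)$ for all $i$.

\begin{lem}\label{lem:rank}
The function $r$ has the following properties.
\begin{itemize}
\item[(a)] $r(0)=0$, $\ r(x)\leq r(x+e_i)\leq r(x)+1$, and $r(x\vee y)+r(x\wedge y)\leq r(x)+r(y)$.
\item[(b)] $r(u,v,0)$ is the minimum of $\lambda(Y)$ over all $Y\subset L_3$ of type $(u,v,0)$, and similarly for the other two lunes.
\item[(c)] If $x$ is closed, then
$$
r(x)=r(0,x_2,x_3)+r(x_1,0,x_3)+r(x_1,x_2,0)-x_1-x_2-x_3 .
$$
\end{itemize}
\end{lem}

\begin{proof}
(a) The empty set is small, and $r$ is nondecreasing by definition. Adding a terminal to a small set increases $\lambda$ by at most one, and the result is small unless $\lambda$ reaches $k$. The last inequality follows from monotonicity if $r(x)$ or $r(y)$ equals $k$. Otherwise let $X$ and $Y$ attain them. The set $X\cup Y$ has a type at least $x\vee y$, and by \eqref{eq:two} it is small or has $\lambda\geq k$. In both cases $r(x\vee y)\leq\lambda(X\cup Y)$. Likewise $r(x\wedge y)\leq\lambda(X\cap Y)$, and \eqref{eq:sub} applies.

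(b) Any such $Y$ is small or has $\lambda(Y)\geq k$, so $r(u,v,0)\leq\lambda(Y)$. Conversely, deleting a terminal from a subset of $L_3$ does not increase $\lambda$, because its edge outside the lune is no longer cut. If $r(u,v,0)=k$, delete the extra terminals from $L_3$. Otherwise delete them from $X\cap L_3$, where $X$ attains $r(u,v,0)$, and use Lemma \ref{lem:lunes}.

(c) Let $X$ attain $r(x)$. As $x$ is closed, $X$ has type exactly $x$. By \eqref{eq:sum} and symmetry, it is enough to show that $\lambda(X\cap L_3)=r(x_1,x_2,0)$. If not, (b) provides $Y\subset L_3$ of type $(x_1,x_2,0)$ with $\lambda(Y)<\lambda(X\cap L_3)<k$. This set is small. Now $(X\setminus L_3)\cup Y$ has type $x$, has smaller $\lambda$ than $X$ by \eqref{eq:sum}, and is small by \eqref{eq:two}. This contradicts the choice of $X$.
\end{proof}

In particular $r(ue_i)=u$, and $r(x)=k$ as soon as some coordinate of $x$ equals $k$. Also, by (a), the increment $r(x+e_i)-r(x)$ is a nonincreasing function of the other two coordinates.

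Call a unit square of the grid $Q$ {\it flat} if $r$ takes some value $s$ at its lowest corner and $s+1$ at the other three. For fixed $u\geq1$, the increment $r(u,v,0)-r(u-1,v,0)$ equals $1$ for $v=0$ and $0$ for $v=k$. So it drops exactly once. It drops between $v-1$ and $v$ precisely when the square of the plane $x_3=0$ with top corner $(u,v,0)$ is flat. The same holds with $u$ and $v$ exchanged. Hence the flat squares in this plane have top corners $(u,w_3(u),0)$ for a permutation $w_3$ of $\{1,\ldots,k\}$, and
\begin{equation}\label{eq:perm}
r(u,v,0)=u+v-\#\{j\leq u\mid w_3(j)\leq v\}.
\end{equation}
The planes $x_1=0$ and $x_2=0$ give permutations $w_1$ and $w_2$ in the same way.

Let $\inv(w)$ be the number of inversions of $w$. We think of $\pi\,\inv(w_i)/\binom k2$ as the {\it angle} of the lune $L_i$. Our next proposition says that a lune with a large angle has a large area.

\begin{prop}\label{prop:area}
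For each $i$, we have $|H_i|\geq\inv(w_i)$.
\end{prop}

\begin{proof}
Take $i=3$, and pair the $u$th terminal of $\gamma_1$ with the $w_3(u)$th terminal of $\gamma_2$. We check the hypothesis of Theorem \ref{thm:os} in the lune, for a set $Y\subset L_3$ whose terminals are consecutive on the boundary. After replacing $Y$ by $L_3\setminus Y$ if necessary, there are two cases.

If the terminals of $Y$ all lie on the same path, then $Y$ separates $\tau(Y)\leq k$ pairs. Either $\lambda(Y)\geq k$ or $Y$ is small, and by Lemma \ref{lem:lunes} we get $\lambda(Y)\geq\tau(Y)$ in both situations. So $2\lambda(Y)-\tau(Y)\geq\tau(Y)$, as required.

Otherwise $Y$ has a type $(u,v,0)$. Then $2\lambda(Y)-\tau(Y)\geq2r(u,v,0)-u-v$, which by \eqref{eq:perm} is the number of pairs that $Y$ separates.

The pairs are thus joined by edge-disjoint paths. The two pairs of an inversion are interlaced on the boundary circle, so their paths share a vertex of $H_3$. A vertex of degree four lies on at most two of the paths, so different inversions give different vertices.
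\end{proof}

\step{The sum of the angles}

We now show that the three angles add up to at least $2\pi$.

\begin{prop}\label{prop:angles}
We have $\inv(w_1)+\inv(w_2)+\inv(w_3)\geq k(k-1)$.
\end{prop}

\begin{proof}
Put $g=k-r$ and $h=g(g-1)/2$. We index the unit cubes of $Q$ by their top corners $z\in\{1,\ldots,k\}^3$, and for a function $f$ on $Q$ we set
$$
\Delta f(z)=\sum_{\varepsilon\in\{0,1\}^3}(-1)^{\varepsilon_1+\varepsilon_2+\varepsilon_3}f(z-\varepsilon).
$$
The sum of $\Delta f$ over the set of cubes $B_x=\{z\mid z\leq x\}$ telescopes to the alternating sum of $f$ over the eight corners of the box $[0,x]$. We compute three sums over all the cubes.

First, $h$ vanishes at every corner of $Q$ other than $0$, so
\begin{equation}\label{eq:s1}
\sum_z\Delta h(z)=-\binom k2 .
\end{equation}

Second, we claim that
\begin{equation}\label{eq:s2}
\sum_z g(z)\,\Delta r(z)=0 .
\end{equation}
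Lemma \ref{lem:rank}(c) says exactly that $\Delta r$ sums to zero over $B_x$ when $x$ is closed. If $x$ and $y$ are closed, so is $x\wedge y$: when $x_i\leq y_i$, say, the increment of $r$ in the direction $e_i$ at $x\wedge y$ is at least the one at $x$. Since $B_x\cap B_y=B_{x\wedge y}$, inclusion-exclusion shows that $\Delta r$ sums to zero over any union of sets $B_x$ with $x$ closed. Now a point with $r<k$ lies below a closed point with the same value of $r$, as one sees by raising coordinates for as long as $r$ does not change. So $\{z\mid r(z)\leq s\}$ is such a union for each $s<k$. Summing over $s=0,\ldots,k-1$ gives \eqref{eq:s2}.

Third, give each flat square a weight equal to the value of $g$ at its top corner, and give the other unit squares weight zero. Let $\phi(z)$ be the total weight of the three faces of the cube $z$ that contain its lowest corner, minus that of the other three faces. In the sum of $\phi$, interior squares cancel, and squares in the planes $x_i=k$ have weight zero. Only the flat squares in the planes $x_i=0$ remain. By \eqref{eq:perm},
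$$
g(u,w_3(u),0)=\#\{j>u\mid w_3(j)>w_3(u)\},
$$
and therefore
\begin{equation}\label{eq:s3}
\sum_z\phi(z)=3\binom k2-\sum_{i=1}^3\inv(w_i).
\end{equation}

It remains to compare the three summands on a single cube. Subtract from $r$ its value at the lowest corner. If the result vanishes at a neighbor of this corner, then $r$ is constant along all four edges in that direction, and $\Delta r=\Delta h=\phi=0$.

Otherwise the value is $1$ at all three neighbors, and $1$ or $2$ at each of the next three corners. If two of the latter values are $1$, then Lemma \ref{lem:rank}(a) forces the value $1$ at the top, and hence at the third one too. If exactly one is $1$, the value at the top is $2$. This leaves four cases, in which we write $t=g(z)$:
\begin{center}
\begin{tabular}{cccccc}
\toprule
next three corners & top & $\Delta r$ & $\Delta h$ & $\phi$ & $\phi+\Delta h-2g\,\Delta r$\\
\midrule
$2,2,2$ & $3$ & $0$ & $0$ & $0$ & $0$\\
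$2,2,2$ & $2$ & $-1$ & $t-1$ & $-3t$ & $-1$\\
$1,2,2$ & $2$ & $0$ & $-1$ & $(t+1)-t$ & $0$\\
$1,1,1$ & $1$ & $1$ & $-t$ & $3t$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
The last column is never positive. Summing it over all cubes, and using \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, we find $2\binom k2-\sum_i\inv(w_i)\leq0$.
\end{proof}

Together, the last two propositions give
$$
|V(\Gamma)|=|H_1|+|H_2|+|H_3|\geq k(k-1).
$$
The graph we started with has at least as many vertices as $\Gamma$, so the inequality of Theorem \ref{thm:main} is proved.

\step{Graphs that realize equality}

For $k=2$, take two parallel edges. For $k\geq3$, consider $k$ simple closed curves on the sphere, each invariant under the antipodal map, such that any two meet in exactly two points, where they cross, and no three share a point. We call this a {\it symmetric arrangement}. Great circles in general position are an example.

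A symmetric arrangement is a connected $4$-regular plane graph with $k(k-1)$ vertices and $k(k-1)+2$ faces. Color the faces black and white so that adjacent faces differ. Placing a vertex in each white face and an edge through each crossing, we get a connected plane graph with $k(k-1)$ edges whose medial graph is the arrangement. We call it the {\it white graph}. The following lemma finishes the proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:sharp}
The white graph of a symmetric arrangement of $k\geq3$ curves has branchwidth $k$.
\end{lem}

\begin{proof}
We have just seen that the branchwidth is at most $k$, so it suffices to find a tangle of order $k$ in the arrangement. Call $X$ small if $\lambda(X)<k$ and some curve avoids $X$. Then (T3) is clear. Each curve contains an even number of the edges leaving $X$, so if $\lambda(X)<k$ some curve contains none. This gives (T1).

Suppose that three small sets $X_1,X_2,X_3$ cover all the vertices. By \eqref{eq:sub} we may assume that they are disjoint. Let $C_i$ be a curve avoiding $X_i$. No curve has all its vertices in a single $X_i$, since it meets $C_i$. A curve that avoids $X_1$ is thus distinct from $C_2$ and $C_3$. It meets $C_2$ in two antipodal points of $X_3$, and $C_3$ in two antipodal points of $X_2$. These points alternate along the curve, so at least four of its edges join different parts. The same goes for curves that avoid $X_2$ or $X_3$, and a curve that meets all three parts has at least three such edges. Hence $\lambda(X_1)+\lambda(X_2)+\lambda(X_3)\geq3k$, a contradiction.
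\end{proof}

\begin{remark}
Although we did not need it, the $\gamma_i$ are distance paths between $p$ and $q$, just as in \cite{BDP}. Indeed, if a dual path $\gamma$ from $p$ to $q$ had length $\ell<k$, the edges crossed by exactly one of $\gamma$ and $\gamma_1$ would form a cut. The $k$ terminals of $\gamma_1$ could be added to its small side one at a time while keeping $\lambda\leq(k+\ell)/2<k$, contrary to Lemma \ref{lem:lunes}.
\end{remark}

\section{Bounds in terms of the number of vertices}\label{sec:final}

We now turn to Corollary \ref{cor:summary}, starting with the largest branchwidth $b(n)$ of a planar graph on $n$ vertices. The lower bound uses the classical arrangements with many triple points from the orchard problem \cite{BGS}, in the spirit of the arrangements with many triangles of F\"uredi and Pal\'asti \cite{FuPa}.

\begin{cor}\label{cor:vertices}
For all $n\geq4$,
$$
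\sqrt{3n}-2<b(n)\leq\frac12+\sqrt{3n-\frac{23}{4}} .
$$
\end{cor}

\begin{proof}
We may restrict to simple graphs, which have at most $3n-6$ edges. The upper bound is then a restatement of $b(n)(b(n)-1)\leq3n-6$.

For the lower bound, let $k$ be the largest even integer with $k^2\leq3n$. We show that $b(n)\geq k$, which is clear if $k=2$. For $k\geq4$, consider the great circles
$$
x\cos\theta+y\sin\theta+z\sin3\theta=0,\qquad\theta=\frac{\pi j}{k},\quad j=0,\ldots,k-1 .
$$
In terms of $\zeta=e^{2i\theta}$, this equation reads
$$
z\zeta^3+(ix+y)\zeta^2+(ix-y)\zeta-z=0 .
$$
At a point that lies on two of the circles we have $z\neq0$, and the three roots have product $1$. So no four circles share a point, and three distinct ones do if and only if their indices add up to $0$ modulo $k$. The number of such triples is
$$
t=\frac{k^2-3k+2\gcd(k,3)}{6}\geq\frac{k^2-3k+2}{6}.
$$

Color the faces according to the sign of the product of the $k$ linear forms, in such a way that at most half of them are white. As $k$ is even, the coloring is invariant under the antipodal map. At each of the $2t$ triple points, push one circle slightly off the point. This creates a triangular face, whose color depends on the side to which we push. Choose the side that makes it black, and do the same at the antipodal point.

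The result is a symmetric arrangement with $2t$ new faces, all black. Its number of white faces is at most
$$
\frac{k(k-1)+2-2t}{2}\leq\frac{k^2+2}{3}<n+1 .
$$
By Lemma \ref{lem:sharp}, its white graph has branchwidth $k$, and we can add isolated vertices to reach $n$.
\end{proof}

The upper bound is in fact attained infinitely often. For infinitely many $k$, Forge and Ram\'irez Alfons\'in \cite{FRA} construct $k$ lines in the projective plane, no three concurrent, that form $k(k-1)/3$ triangles. Every edge then borders exactly one triangle. After lifting to the sphere we can color the triangles black, and the white graph has $k(k-1)/3+2$ vertices.

Treewidth is at most $\frac32\bw(G)-1$ when $\bw(G)\geq2$ \cite{RS}. So Corollary \ref{cor:vertices} also shows that planar graphs have treewidth less than $\frac32\sqrt{3n}<2.6\sqrt n$, to be compared with $3.182\sqrt n$ in \cite{FT}.

\medskip

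Separators are obtained from decompositions by a standard argument.

\begin{cor}\label{cor:separator}
Let $G$ be a simple plane triangulation on $n\geq4$ vertices, with nonnegative vertex weights of total $1$. Then $G$ has a simple cycle of length at most $b(n)$ such that the vertices strictly on either side of it weigh at most $\frac23$.
\end{cor}

\begin{proof}
Note that $b(n)\geq3$. If the vertices of some face weigh at least $\frac13$, take its boundary. Otherwise, call a set of edges {\it light} if the vertices incident with it weigh less than $\frac13$. Single edges are light, and three light sets cannot cover $E(G)$.

The medial graph of $G$ is $2$-connected, so we can take an optimal decomposition with connected parts as in Theorem \ref{thm:medial}. Suppose that every split has a light part, and direct each edge of the tree away from that part. Some node has no outgoing edge. It is not a leaf, so it gives three light sets that cover $E(G)$. Hence some split has no light part.

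This split is dual to a simple closed curve that passes alternately through at most $\bw(G)$ distinct vertices and as many distinct faces of $G$, and separates the two parts. The vertices strictly on one side are not incident with the edges on the other side, so they weigh at most $\frac23$. The curve passes through at least three vertices, as otherwise it would surround a single edge. Replacing each of its arcs by the edge of the same face with the same endpoints gives the required cycle.
\end{proof}

Every simple planar graph on $n\geq4$ vertices extends to a triangulation on the same vertices, so this completes the proof of Corollary \ref{cor:summary}.

\medskip

\noindent{\it Remaining questions.} The optimal constant in the separator theorem now lies between $1.555\ldots$ and $\sqrt3$. What is its value? Our argument only uses the weights through the fact that three light sets cannot cover the graph. By Corollary \ref{cor:vertices}, a smaller constant cannot come from a better bound on branchwidth in terms of $n$.

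Likewise, the largest treewidth of a planar graph on $n$ vertices lies between $\sqrt{3n}-O(1)$ and $\frac32\sqrt{3n}$. What is its asymptotic value?

Finally, the width of a planar graph can also be bounded in terms of its largest grid minor \cite{CCJPRR,GT}, and there too the optimal constant is unknown. The moves used in Proposition \ref{prop:theta} keep track of the number of edges but not of minors. Is there a way of reaching a theta graph that does?

\end{document}
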